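\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{\overline{p}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rc}{\mathring{\mathtt{c}}}
\newcommand{\dpol}{\dim_{\mathrm{pol}}}
\newcommand{\dsk}{\dim_{\mathrm{sk}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sd}{sd}

\title[Polyhedral dimension and hyperplane subdivisions]
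{Polyhedral dimension is reasonable: a proof by hyperplane subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singular intersection homology selects simplexes by bounding the dimension of the
pullbacks of the strata. H.~King measures these pullbacks with the skeleta of the simplex,
and P.~Gajer with arbitrary polyhedra. D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e
have shown that the two choices lead to the same homology on CS sets.

We give a short and direct proof of their theorem, valid for every filtered space with a
locally finite stratification. We cut the standard simplexes along all the hyperplanes whose
coefficients lie in a given finite set. This defines a natural subdivision operator. When the
set is large enough, the operator turns a given chain of the polyhedral theory into a chain
of King's theory. No general position and no Mayer--Vietoris argument are needed.
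\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Goresky and MacPherson built intersection homology in \cite{GM1} from the PL chains that
meet the strata of a singular space in sets of small dimension, the bounds being prescribed
by a perversity~$\p$. In \cite{King}, King carried this construction over to the singular
chains of a filtered space $X$. A simplex $\sigma\colon\Delta^\ell\to X$ is retained when,
for every singular stratum $S$,
\begin{equation}\label{equa:key}
\dim\sigma^{-1}S\leq \ell-\codim S+\p(S).
\end{equation}
As $\sigma^{-1}S$ need not be a polyhedron, the left-hand side calls for a definition.
We compare two of them.
\begin{itemize}
\item King takes the least dimension of a skeleton of $\Delta^\ell$ containing $\sigma^{-1}S$.
The resulting complex, $I^{\p}C_*(X;G)$, is the subject of Friedman's book \cite{FriedmanBook}.
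\item Gajer (\cite{Gajer}) takes the least dimension of a polyhedron containing $\sigma^{-1}S$.
This \emph{polyhedral dimension} gives a larger complex, $C^{\p}_*(X;G)$. It also underlies
intersection homotopy groups, see \cite{CSTHomotopy} and the recent application in \cite{Banagl}.
\end{itemize}

King expected every ``reasonable'' dimension to produce the same homology. Chataur,
Saralegi-Aranguren and Tanr\'e confirmed this for the polyhedral dimension on CS sets
(\cite[Main Theorem and Theorem~6.2]{CST}). We reprove their result, under a weaker
hypothesis (Theorem~\ref{thm:main}).

\begin{maintheorem}
Let $X$ be a filtered space with a locally finite stratification, for instance a CS set.
For every perversity $\p$ and every module of coefficients $G$, the inclusion
$I^{\p}C_*(X;G)\hookrightarrow C^{\p}_*(X;G)$ induces an isomorphism in homology.
\end{maintheorem}

The proof in \cite{CST}, the only earlier one that we know, goes from local to global.
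It establishes homotopy invariance, a cone formula and a Mayer--Vietoris sequence for the
polyhedral theory, and then applies King's comparison theorem for CS sets. Most of the work
lies in the Mayer--Vietoris sequence. It requires subdivisions in \emph{strong general position}
with respect to the polyhedra containing the sets $\sigma^{-1}S$, and a study of the
\emph{bad faces} of their simplexes.

\smallskip
We make the opposite choice and put these polyhedra \emph{inside the skeleta} of the
subdivision. The idea is visible on the example that motivates general position in \cite{CST}.
Suppose that $\sigma\colon\Delta^2\to X$ sends the barycentre, and no other point, to the
singular set, and take $\p(S)=\codim S-2$. The six inner edges of the barycentric subdivision
violate \eqref{equa:key}, but they cancel in the boundary of the subdivided chain.
As for the six triangles, they have the singular point as a vertex. They are thus allowable
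in the sense of King, although $\sigma$ is not.

To repeat this for an arbitrary chain, we need subdivisions that agree on common faces.
We fix a finite set $\Gamma\subset\R$, cut each $\Delta^\ell$ along \emph{all} the hyperplanes
$\sum c_it_i=0$ with $c_i\in\Gamma$, and subdivide the pieces barycentrically.
This rule restricts to the same rule on each face, so it defines a natural chain map.
That map and its usual homotopy to the identity preserve both intersection complexes.
Moreover, any chain of the larger complex is sent into the smaller one once $\Gamma$ is
large enough. The theorem follows at once. All the dimension estimates come from one
statement of linear algebra, Lemma~\ref{lem:pullback}.

\smallskip
Several ingredients are borrowed. Cutting along hyperplanes to make a polyhedron into a
subcomplex is a classical device of PL topology; we refer to \cite[Chapter~2]{RS} for cell
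complexes and their subdivisions. Our homotopy is the textbook cone construction, as in
\cite[Proposition~2.21]{Hatcher}. Friedman proved in \cite[Section~2]{FriedmanTAMS} that
subdivision preserves King's intersection chains and their homology classes.
Part~(a) of Lemma~\ref{lem:pullback} is a variant of \cite[Lemma~4.7]{CST}.
Our contribution is the use of the subdivisions attached to $\Gamma$ to pass from one
allowability condition to the other. No result on intersection homology is assumed.

Let us stress that our subdivisions control chains, and not the individual faces of their
simplexes. They do not replace the pseudo-barycentric subdivisions of \cite{CST} in the
study of intersection homotopy groups made in \cite{CSTHomotopy}.

\medskip
\paragraph{\bf Outline of the paper}
Sections~\ref{sec:reminders} and~\ref{sec:ih} contain the definitions.
The dimension estimates are in Section~\ref{sec:spanning}, and the subdivision operator and
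its homotopy are built in Section~\ref{sec:subdivision}.
Section~\ref{sec:main} proves the Main Theorem and shows that local finiteness cannot be dropped.

\medskip
\paragraph{\bf Notation}
Coefficients are taken in a module $G$ over an arbitrary ring. The \emph{simplexes of a chain}
are those with a non-zero coefficient. The standard simplex $\Delta^\ell$ is the convex hull of
the canonical basis $e_0,\dots,e_\ell$ of $\R^{\ell+1}$, with coordinates $t_0,\dots,t_\ell$,
and $\iota_\ell$ is its identity map. The face map $d^i\colon\Delta^{\ell-1}\to\Delta^\ell$
inserts a zero in position $i$. The dimension of a linear subspace is called its \emph{rank}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A few reminders}\label{sec:reminders}

We work in the setting of \cite{CST}.

\begin{definition}
A \emph{filtered space} of dimension $n$ is a Hausdorff space $X$ together with closed subspaces
$\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{n-1}\subsetneq X_n=X$.
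A \emph{stratum} of codimension $n-i$ is a connected component of $X_i\setminus X_{i-1}$.
It is \emph{regular} if $i=n$ and \emph{singular} otherwise.
The stratification is \emph{locally finite} if $X$ is covered by open sets that each meet
finitely many strata.
\end{definition}

\begin{definition}
A \emph{perversity} $\p$ assigns an element $\p(S)\in\Z\cup\{\pm\infty\}$ to each stratum $S$,
with $\p(S)=0$ when $S$ is regular. We call $(X,\p)$ a \emph{perverse space}.
\end{definition}

The \emph{CS sets} of Siebenmann (\cite{Siebenmann}) are the filtered spaces in which each
$X_i\setminus X_{i-1}$ is an $i$-manifold, possibly empty, and each point of a singular stratum
has a neighbourhood homeomorphic, compatibly with the filtrations, to a product $U\times\rc L$.
Here $U$ is an open neighbourhood of the point in its stratum and $\rc L$ is the open cone on a
compact filtered space. We need only one standard fact about them:
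\emph{the stratification of a CS set is locally finite} (\cite[Lemma~2.3.8]{FriedmanBook}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two intersection homologies}\label{sec:ih}

\subsection{Dimension of subsets of a simplex}

\begin{definition}
Let $A\subset\Delta^\ell$ be non-empty. Its \emph{polyhedral dimension}, $\dpol A$, is the least
$d$ such that $A$ lies in a polyhedron of dimension $\leq d$, that is, in a finite union of
Euclidean simplexes of dimension $\leq d$. Its \emph{skeletal dimension}, $\dsk A$, is the least
$d$ such that $A$ lies in the $d$-skeleton of~$\Delta^\ell$.
Both dimensions of the empty set are $-\infty$.
\end{definition}

The finite families of simplexes that realize $\dpol A$ are the simplicial envelopes of
\cite[Definition~3.1]{CST}. We clearly have $\dpol A\leq\dsk A$. For $d\geq0$, we also have
\begin{equation}\label{equa:linear}
\dpol A\leq d\iff
A\text{ is covered by finitely many linear subspaces of rank}\leq d+1.
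\end{equation}
Indeed, a $d$-simplex spans a linear subspace of rank $\leq d+1$. Conversely, the intersection
of such a subspace with $\Delta^\ell$ is empty or a convex polytope of dimension $\leq d$,
hence a finite union of simplexes of dimension $\leq d$.

\subsection{Intersection chains}
We keep the terminology of \cite[Definitions~2.2 and~6.1]{CST}.

\begin{definition}
Let $(X,\p)$ be a perverse space. A simplex $\sigma\colon\Delta^\ell\to X$ is
\emph{$\p$-allowable} if, for every singular stratum $S$,
$$\dpol\sigma^{-1}S\leq\ell-\codim S+\p(S).$$
It is \emph{$\p$-GM-allowable} if the same inequalities hold with $\dsk$ in place of $\dpol$.
A chain is $\p$-allowable, or $\p$-GM-allowable, when all its simplexes are. We set
\begin{align*}
C^{\p}_*(X;G)&=\{\xi\in C_*(X;G)\mid \xi\text{ and }\partial\xi\text{ are $\p$-allowable}\},\\
I^{\p}C_*(X;G)&=\{\xi\in C_*(X;G)\mid \xi\text{ and }\partial\xi\text{ are $\p$-GM-allowable}\}.
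\end{align*}
The homologies of these complexes are written $H^{\p}_*(X;G)$ and $I^{\p}H_*(X;G)$.
\end{definition}

Since $\dpol\leq\dsk$, King's complex $I^{\p}C_*(X;G)$ is a subcomplex of $C^{\p}_*(X;G)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spanning simplexes}\label{sec:spanning}

Points $v_0,\dots,v_k$ of $\Delta^\ell$, distinct or not, define an \emph{affine simplex}
$a=[v_0,\dots,v_k]\colon\Delta^k\to\Delta^\ell$. It is the restriction of the linear map
$\tilde a\colon\R^{k+1}\to\R^{\ell+1}$ that sends $e_j$ to $v_j$.

\begin{definition}
The affine simplex $a$ is \emph{spanning} if its vertices span $\R^{\ell+1}$, that is,
if $\tilde a$ is onto. A linear form $\lambda$ on $\R^{\ell+1}$ \emph{keeps its sign on $a$}
if the numbers $\lambda(v_j)$ are all $\geq0$ or all $\leq0$.
\end{definition}

\begin{lemma}\label{lem:pullback}
Let $a\colon\Delta^k\to\Delta^\ell$ be a spanning simplex and let $A\subset\Delta^\ell$ be covered
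by linear subspaces $E_1,\dots,E_r$ of rank $\leq d+1$, with $d\geq0$.
\begin{enumerate}[\rm(a)]
\item We have $\dpol a^{-1}A\leq d+k-\ell$.
\item If each $E_m$ is the common zero set of a family of linear forms that keep their sign on $a$,
then $\dsk a^{-1}A\leq d+k-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $\tilde a$ has rank $k-\ell$. So the subspaces $\tilde a^{-1}E_m$, which cover
$a^{-1}A$, have rank at most $d+1+k-\ell$, and \eqref{equa:linear} applies.

(b) Let $t\in\Delta^k$ with $a(t)\in E_m$, and let $\lambda$ be one of the forms defining $E_m$.
The terms of the sum $\sum_jt_j\lambda(v_j)=0$ are all $\geq0$ or all $\leq0$, so each of them
vanishes. Hence $t_j\neq0$ implies $v_j\in E_m$, that is, $e_j\in\tilde a^{-1}E_m$.
By the bound on the rank of $\tilde a^{-1}E_m$, the point $t$ has at most $d+1+k-\ell$ non-zero
coordinates. This means that it lies in the $(d+k-\ell)$-skeleton of $\Delta^k$.
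\end{proof}

\begin{proposition}\label{prop:spanning}
Let $(X,\p)$ be a perverse space and $a\colon\Delta^k\to\Delta^\ell$ be a spanning simplex.
If $\sigma\colon\Delta^\ell\to X$ is $\p$-allowable (resp.\ $\p$-GM-allowable),
then so is $\sigma\circ a$.
\end{proposition}

\begin{proof}
Let $S$ be a singular stratum and $A=\sigma^{-1}S$, so that $(\sigma\circ a)^{-1}S=a^{-1}A$.
We may assume $A\neq\emptyset$, and it suffices to prove
$$\dpol a^{-1}A\leq\dpol A+k-\ell\qquad\text{and}\qquad\dsk a^{-1}A\leq\dsk A+k-\ell.$$
The first inequality follows from \eqref{equa:linear} and Lemma~\ref{lem:pullback}(a).
For the second one, the $d$-skeleton of $\Delta^\ell$ is covered by the coordinate subspaces
of rank $d+1$. These are defined by the vanishing of some coordinates $t_i$, which are $\geq0$
on $\Delta^\ell$. So Lemma~\ref{lem:pullback}(b) applies with $d=\dsk A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
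\section{Hyperplane subdivisions}\label{sec:subdivision}

No filtration occurs in this section. We fix a finite set $\Gamma\subset\R$ containing $0$ and $1$.
For $\Gamma=\{0,1\}$, what follows is the ordinary barycentric subdivision.

\begin{definition}
A \emph{$\Gamma$-form} on $\R^{\ell+1}$ is a linear form $\sum_ic_it_i$ with all $c_i\in\Gamma$.
A \emph{cell} of $\Delta^\ell$ is a non-empty subset of $\Delta^\ell$ obtained by imposing, for each
$\Gamma$-form $\lambda$, one of the three conditions $\lambda\geq0$, $\lambda\leq0$ or $\lambda=0$.
\end{definition}

\subsection{Construction of hyperplane subdivisions}

The cells are convex polytopes, finite in number, and they cover $\Delta^\ell$.
A non-empty face of a cell is obtained by turning some of the defining inequalities into
equalities. It is again a cell, because the coordinates $t_i$ are $\Gamma$-forms.
The intersection of two cells is obtained from either of them in this same way, so it is empty
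or a common face. The cells therefore form a convex cell complex.

The barycentric subdivision of this complex (\cite[Chapter~2]{RS}) is a triangulation $K_\ell$
of $\Delta^\ell$. Its simplexes are
$$[b_{P_0},\dots,b_{P_j}],\qquad P_0\subsetneq\dots\subsetneq P_j\ \text{ cells},$$
where $b_P$ is the mean of the vertices of $P$. We always list the vertices in this order, and
so regard the simplexes of $K_\ell$ as affine simplexes. They have two properties.
\begin{enumerate}[(H1)]
\item\label{H1} \emph{Each $\Gamma$-form keeps its sign on each simplex of $K_\ell$.}
\item\label{H2} \emph{The simplexes of $K_\ell$ lying in the face $t_i=0$ are the composites
$d^i\circ a'$, with $a'\in K_{\ell-1}$.}
\end{enumerate}
The first one holds because each simplex lies in a cell. For the second one, the $\Gamma$-forms
on $\R^\ell$ are exactly the composites $\lambda\circ d^i$, where $\lambda$ is a $\Gamma$-form on
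$\R^{\ell+1}$, and $t_i$ is itself a $\Gamma$-form. Hence $d^i$ induces a bijection from the cells
of $\Delta^{\ell-1}$ to the cells of $\Delta^\ell$ lying in $t_i=0$. This bijection respects
inclusions and barycentres.

The vertices of an $\ell$-simplex $a\in K_\ell$ form a basis of $\R^{\ell+1}$. So $a$ is spanning and
$\det a:=\det\tilde a\neq0$. We consider the fundamental chain of the triangulation,
$$s_\ell=\sum_{a\in K_\ell,\ \dim a=\ell}\sgn(\det a)\,a\ \in\ C_\ell(\Delta^\ell;\Z).$$

\begin{proposition}\label{prop:sd}
For any space $X$, the formula $\sd_\Gamma\sigma=\sigma_*(s_\ell)$, for
$\sigma\colon\Delta^\ell\to X$, defines a natural chain map
$\sd_\Gamma\colon C_*(X;G)\to C_*(X;G)$, equal to the identity in degree $0$.
\end{proposition}

\begin{proof}
We have $s_0=\iota_0$. For $\ell\geq1$, we must check that
$\partial s_\ell=\sum_i(-1)^id^i_*(s_{\ell-1})$.
Let $f=[w_0,\dots,w_{\ell-1}]$ be an $(\ell-1)$-simplex of $K_\ell$.
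If $f$ is obtained from an $\ell$-simplex $a\in K_\ell$ by removing the vertex $v$ in position $j$,
then the contribution of $a$ to the coefficient of $f$ in $\partial s_\ell$ is
$$(-1)^j\sgn(\det a)=\sgn\det(v,w_0,\dots,w_{\ell-1}).$$

$\bullet$ If $f$ does not lie in $\partial\Delta^\ell$, there are exactly two such simplexes $a$.
Their vertices $v$ are on opposite sides of the hyperplane spanned by $f$, so the two
contributions cancel.

$\bullet$ Otherwise, there is exactly one such $a$ and, by \ref{H2}, we have $f=d^i\circ a'$ for a
unique $i$ and a unique $a'\in K_{\ell-1}$. The coordinate $t_i$ vanishes on $w_0,\dots,w_{\ell-1}$
and is positive on $v$. Expansion along row $i$ gives
$\det(v,w_0,\dots,w_{\ell-1})=(-1)^i\,t_i(v)\det a'$.
The coefficient of $f$ is thus $(-1)^i\sgn(\det a')$, as required.
\end{proof}

\subsection{Homotopy of hyperplane subdivisions}

\begin{proposition}\label{prop:T}
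There are chains $h_\ell\in C_{\ell+1}(\Delta^\ell;\Z)$, made of spanning simplexes, such that,
for any space $X$, the operator $T_\Gamma\colon C_*(X;G)\to C_{*+1}(X;G)$ given by
$T_\Gamma\sigma=\sigma_*(h_\ell)$ satisfies
\begin{equation}\label{equa:homotopy}
\partial T_\Gamma+T_\Gamma\partial=\id-\sd_\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $G=\Z$. Set $h_0=0$. Let $\ell\geq1$ and assume the statement in degrees
$<\ell$, for all spaces. Consider the affine chain
$$z=\iota_\ell-\sd_\Gamma\iota_\ell-T_\Gamma\partial\iota_\ell
=\iota_\ell-s_\ell-\sum_i(-1)^id^i_*(h_{\ell-1}).$$
It is a cycle, by Proposition~\ref{prop:sd} and by \eqref{equa:homotopy} applied to
$\partial\iota_\ell$. Let $b$ be the barycentre of $\Delta^\ell$ and set $h_\ell=b*z$, where
$b*[v_0,\dots,v_k]=[b,v_0,\dots,v_k]$. Then $\partial h_\ell=z-b*\partial z=z$.
Applying $\sigma_*$ to this equality gives \eqref{equa:homotopy} in degree $\ell$.

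The simplexes of $\iota_\ell$ and of $s_\ell$ are spanning, and so are their cones.
By induction, the vertices of a simplex of $d^i_*(h_{\ell-1})$ span the hyperplane $t_i=0$.
As $b$ is outside this hyperplane, the cone on such a simplex is spanning too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two intersection homologies coincide}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(X,\p)$ be a perverse space with a locally finite stratification, for instance a CS set
with any perversity. Then the inclusion $I^{\p}C_*(X;G)\hookrightarrow C^{\p}_*(X;G)$ induces an
isomorphism
$$I^{\p}H_*(X;G)\cong H^{\p}_*(X;G).$$
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
We abbreviate the two complexes to $I^{\p}C_*\subset C^{\p}_*$.

\smallskip
$\bullet$ \emph{First step: for any $\Gamma$, the operators $\sd_\Gamma$ and $T_\Gamma$ preserve
both complexes.}
The chains $s_\ell$ and $h_\ell$ are made of spanning simplexes. By
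Proposition~\ref{prop:spanning}, the two operators preserve $\p$-allowable chains, and also
$\p$-GM-allowable chains. If $\xi$ and $\partial\xi$ are allowable in one of the two senses,
then the same holds for $\sd_\Gamma\xi$, for $T_\Gamma\xi$ and for their boundaries,
$$\partial\sd_\Gamma\xi=\sd_\Gamma\partial\xi,\qquad
\partial T_\Gamma\xi=\xi-\sd_\Gamma\xi-T_\Gamma\partial\xi.$$

\smallskip
$\bullet$ \emph{Second step: for any $\p$-allowable chain $\xi$, there is a $\Gamma$ such that
$\sd_\Gamma\xi$ is $\p$-GM-allowable.}
Let $\ell$ be the degree of $\xi$. By compactness and local finiteness, there are only finitely
many pairs $(\sigma,S)$ formed of a simplex of $\xi$ and a singular stratum with
$\sigma^{-1}S\neq\emptyset$. For each pair, we use \eqref{equa:linear} to cover $\sigma^{-1}S$ by
finitely many linear subspaces of rank $\leq1+\dpol\sigma^{-1}S$. We write each of these
subspaces as the zero set of finitely many linear forms. Let $\Gamma$ consist of $0$, $1$ and all
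the coefficients of all these forms.

The chosen forms are now $\Gamma$-forms. By \ref{H1}, they keep their sign on each simplex $a$
of $s_\ell$. Lemma~\ref{lem:pullback}(b), with $k=\ell$, gives
$$\dsk(\sigma\circ a)^{-1}S\leq\dpol\sigma^{-1}S\leq\ell-\codim S+\p(S)$$
for each of the pairs $(\sigma,S)$. When $\sigma^{-1}S=\emptyset$, these inequalities are trivial.
Thus all the simplexes $\sigma\circ a$ of $\sd_\Gamma\xi$ are $\p$-GM-allowable.

\smallskip
$\bullet$ \emph{Third step: the quotient $C^{\p}_*/I^{\p}C_*$ is acyclic.}
A cycle of the quotient is represented by a chain $\xi\in C^{\p}_*$ with
$\partial\xi\in I^{\p}C_*$. We choose $\Gamma$ as in the second step and write
$$\xi=\sd_\Gamma\xi+T_\Gamma\partial\xi+\partial T_\Gamma\xi.$$
By the first step, $T_\Gamma\xi$ belongs to $C^{\p}_*$, while $T_\Gamma\partial\xi$ and
$\partial\sd_\Gamma\xi=\sd_\Gamma\partial\xi$ belong to $I^{\p}C_*$.
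The second step then gives $\sd_\Gamma\xi\in I^{\p}C_*$.
So the class of $\xi$ in the quotient is the boundary of the class of $T_\Gamma\xi$.

The theorem follows from the long exact homology sequence of the pair
$(C^{\p}_*,I^{\p}C_*)$. \hfill$\square$

\subsection{The role of local finiteness}
The hypothesis on $X$ was used only to keep $\Gamma$ finite. It cannot be omitted.

\begin{example}
Let $X=X_2=\R^2$ and $X_0=X_1=Z=\{(0,0)\}\cup\{(1/m,0)\mid m=1,2,\dots\}$.
The singular strata are the points of $Z$, of codimension $2$. Take $\p=0$ and $G=\Z$.
Let $\sigma\colon\Delta^2\to X$ be an affine embedding whose image contains $Z$ in its interior.
Each singular stratum pulls back to one point and $\partial\sigma$ avoids $Z$.
Hence $\partial\sigma$ is a cycle of $I^{\p}C_*$ that bounds in $C^{\p}_*$.

On the other hand, a $\p$-GM-allowable $2$-simplex can send only its vertices to $Z$.
A $\p$-GM-allowable $2$-chain therefore misses some point $x\in Z$. Its boundary cannot be
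$\partial\sigma$, which winds once around $x$. So the map
$I^{\p}H_1(X;\Z)\to H^{\p}_1(X;\Z)$ is not injective.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
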